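# Perturbations of the Brownian Castle: Ballistic Deposition at High Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannizzaro and Hairer introduced ballistic deposition at inverse temperature $\beta$ in order to take a weak asymmetry limit. They found that the model at $\beta=0$ rescales to a new fixed point, the Brownian castle. We determine the weak asymmetry limit. When heights, space and time are scaled by $\delta,\delta,\delta^2$ and $\beta/\delta^2$ converges, the interface on the whole line converges to a new process, the *tilted castle*. The same one-parameter family of limits arises from a large class of perturbations. The proof treats the interface as a voter model perturbation with infinitely many colors, and rests on a change of measure from the model at $\beta=0$. We also show that the growth speed is discontinuous at infinite temperature: it equals $1/3$ at $\beta=0$ and is at least $4/9$ for every $\beta>0$.

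## 1 Introduction

### 1.1 Ballistic deposition at high temperature

In ballistic deposition, each site $x\in\mathbb Z$ has a height $h(x)$, which is replaced at rate one by the largest of the three *candidates*
$$h(x-1),\qquad h(x)+1,\qquad h(x+1).$$
The model has a hydrodynamic limit [Sep00], and its fluctuations are expected to be in the Kardar–Parisi–Zhang (KPZ) class. A standard approach to such a model is to give it a tunable asymmetry that vanishes with the scale. For the exclusion process, this leads to the KPZ equation [BG97].

With this aim, Cannizzaro and Hairer [CH23] introduced *$\beta$-ballistic deposition* ($\beta$-BD), in which a candidate $y$ is chosen with probability proportional to $e^{\beta y}$. They found that the usual weak asymmetry picture fails. The model at $\beta=0$ converges under $1:1:2$ scaling to a discontinuous, non-Gaussian field, the Brownian castle. This left open the question from which their work started: what is the weak asymmetry limit of $\beta$-BD?

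We answer this question here. We know of no earlier scaling limit for $\beta$-BD with $0<\beta<\infty$. Crossovers from the Brownian castle to the Edwards–Wilkinson class were proposed in [CH23], and an extension of the castle built on the Brownian net is mentioned in [SSY24]. A different variant of ballistic deposition, with heavy-tailed blocks, is treated in [CDS22].

Our decomposition and coloring algorithm follow the work of Newman, Ravishankar and Schertzer [NRS16] on one-dimensional voter model perturbations (see [CDP13] for higher dimensions). They compute colors along a backward graph of branching-coalescing walks, and show that only finitely many of its branch points matter. Section 1.5 describes an analog of this finiteness when the colors are heights.

### 1.2 Decomposition. Walk, deposit and branch moves

Set
$$d_{\pm1}(x)=h(x\pm1)-h(x),\qquad d_0(x)=1,\qquad D(x)=1+|d_1(x)|+|d_{-1}(x)|.$$
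For $i\in\{-1,0,1\}$, *move $i$ at $x$* adds $d_i(x)$ to $h(x)$. We consider the models in which these moves have rates
$$r_{\pm1}(x)=r(\beta d_{\pm1},\beta d_{\mp1},\beta),\qquad r_0(x)=r^\circ(\beta d_1,\beta d_{-1},\beta). \tag{1.1}$$
Here $\beta\in\mathbb R$, and $r,r^\circ:\mathbb R^3\to[0,\infty)$ are bounded, $C^2$ near the origin, and equal to $1/3$ there. Put $a=3\partial_1r(0)$. For $\beta$-BD,
$$r(y)=\frac{e^{y_1}}{e^{y_1}+e^{y_2}+e^{y_3}},\qquad r^\circ(y)=\frac{e^{y_3}}{e^{y_1}+e^{y_2}+e^{y_3}},\qquad a=\frac23 .$$
The model with all rates equal to $1/3$ is called *neutral*, and its law is denoted by $\mathbb P_0$.

Let $\beta=\beta_\delta=O(\delta^2)$ and $n_i=3r_i-1$. Then
$$|n_i(x)|\le C_1\delta^2D(x). \tag{1.2}$$
Since $D$ is unbounded, we need truncated models. For $K\in[1,\infty]$ and $\psi:\mathbb R\to[0,1]$, the *$(K,\psi)$-model* has rates $(1+\tilde n_i)/3$, where
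$$\tilde n_i(x)=\psi(\delta x)\,1_{\{\delta D(x)\le K\}}\,n_i(x).$$
The original model is the $(\infty,1)$-model.

If $K\le\delta^{-2/3}$, then $|\tilde n_i|\le\epsilon:=C_1\delta K$, which is small. The dynamics then splits into three parts.

- **Walk.** At rate $(1-\epsilon)/3$ for each neighbor, copy the height of that neighbor.
- **Deposit.** At rate $(1-\epsilon)/3$, add one to the height.
- **Branch.** At rate $2\epsilon$, inspect the sites $x-1,x,x+1$. Make move $i$ with probability $(\epsilon+\tilde n_i)/(6\epsilon)$, and otherwise do nothing.

Branch moves play the role of the boundary nucleations of [NRS16].

### 1.3 Convergence to the tilted castle

Fix a bounded càdlàg function $f$, start from $h_0(x)=\lfloor\delta^{-1}f(\delta x)\rfloor$, and define
$$H^\delta(t,x)=\delta\Big(h_{t/\delta^2}(\lfloor x/\delta\rfloor)-\frac{t}{3\delta^2}\Big).$$
Let $H$ be the Brownian castle started from $f$ (see Section 2.1). For $\phi\in C_c^\infty(\mathbb R)$, put
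$$M_t(\phi)=\langle H_t,\phi\rangle-\langle f,\phi\rangle-\frac13\int_0^t\langle H_s,\phi''\rangle\,ds. \tag{1.3}$$
We shall see that this is a continuous martingale, which we call the *area martingale*.

Fix a smooth $\psi_1:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and set $\psi_R=\psi_1(\cdot/R)$. A *box* is a set $\mathcal B=(0,T]\times[-\ell,\ell]$. We write $\mathcal F_{\mathcal B}$ for the completed $\sigma$-field generated by $H$ on $\mathcal B$.

**Theorem 1.1.** *For every $g\in\mathbb R$ there is a random field $H^g$ on $(0,\infty)\times\mathbb R$, the tilted castle started from $f$, with the following properties.*

1. *(Density) On every box $\mathcal B$, the law of $H^g$ has a density with respect to that of $H$. It is the $L^1$ limit*
$$\lim_{R\to\infty}\mathbb E\Big[\exp\Big(gM_T(\psi_R)-\tfrac12g^2[M(\psi_R)]_T\Big)\,\Big|\,\mathcal F_{\mathcal B}\Big].$$
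2. *(Equation) Let $\phi\in C_c^\infty$ be supported in $[-\ell,\ell]$. Under the law of $H^g$, the process $M(\phi^2)-g[M(\phi)]$ is a local martingale in the filtration generated by the field on $\mathcal B$.*
3. *(Crossover) Let $f=0$. The field $\rho^{-1}H^g(\rho^2t,\rho x)$ has the law of $H^{\rho^2g}$. As $\rho\to0$, it converges to the Brownian castle in total variation on every box. Distinct values of $g$ give distinct laws.*
4. *(Scaling limit) Consider any model (1.1) with $\beta_\delta/\delta^2\to\lambda\in\mathbb R$. The finite-dimensional distributions of $H^\delta$ on $(0,\infty)\times\mathbb R$ converge to those of $H^{a\lambda}$. In particular, $\beta$-BD converges to $H^{2\lambda/3}$.*

**Remark.** On the lattice, the bracket of $M(\phi)$ grows, to leading order, at rate $\frac23\sum_x\phi(\delta x)^2(\delta d_1(x))^2$. Property (2) is thus an analog of the KPZ equation, with the squared slope replaced by the sum of the squared steps of the interface.

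Theorem 1.1 describes times of order $1/\beta$. Our second result shows that on longer time scales the perturbation is not small at all.

**Theorem 1.2.** *Consider $\beta$-BD started from $h_0\equiv0$. If $\beta=0$, then $\mathbb E h_t(0)=t/3$. For every $\beta>0$,*
$$\liminf_{t\to\infty}\ \frac{\mathbb E h_t(0)}{t}\ \ge\ \frac49 .$$

**Conventions.** Until Section 5, $\delta$ is sufficiently small. The letters $s,t$ denote rescaled times, and $u,v$ denote lattice times. A site $x$ is said to lie in an interval $J$ if $\delta x\in J$, and $J^w$ is the $w$-neighborhood of $J$.

Constants may depend on $r$, $r^\circ$, $\|f\|_\infty$, a bound on $|\beta|/\delta^2$, a time horizon $T\ge1$, and fixed test functions. We use Bernstein's inequality in the following form. If $X$ is a compensated random walk with jumps $\pm1$ at total rate $q$, then
$$\mathbb P\Big(\sup_{v\le u}|X_v|\ge y\Big)\le2\exp\Big(-\frac{y^2}{2(qu+y/3)}\Big). \tag{1.4}$$

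### 1.4 Duality to branching-coalescing random walks

**The backward graph.** Generate the three kinds of moves by Poisson processes, and attach an independent uniform variable to each branch move. From a given space-time point, follow time backward. At a walk move, jump to the site that was copied. At a branch move, split into three arms, at $x-1$, $x$ and $x+1$. This gives a finite acyclic graph with leaves at time $0$.

**A coloring algorithm.** Give each leaf its initial height and work toward the root. Add one at each deposit, and apply the branch rule at each branch point. The root then receives its height in the $(K,\psi)$-model. The graph does not depend on $\psi$, and the algorithm reads $\psi$ only at sites visited by the graph.

**Proposition 1.3.** *Let $K\le\delta^{-2/3}$, $t\ge\delta$, $1\le A\le\log(1/\delta)$ and $w=2C_1Kt+A\sqrt t$. Let $J$ be a bounded interval. Outside an event of probability $4e^{-A^2/2}$, all backward graphs rooted in $J$ up to time $t$ stay in $J^{3w}$.*

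*In that case, the $(K,\psi)$- and $(K,\psi')$-models with the same initial condition agree on $J$ up to time $t$, provided that $\psi=\psi'$ on $J^{3w}$. For the neutral model, built with $\epsilon=0$, one may take $w=A\sqrt t$.*

*Proof.* Start a barrier at the site nearest to distance $3w/2$ to the right of $J$, and run it forward in time. From $y$, it jumps to $y-1$ when the site $y-1$ has a branch move or a walk move copying $y$. It jumps to $y+1$ when $y$ has a walk move copying $y-1$. Checking each type of move shows that a backward path starting strictly to the left of the barrier stays strictly to its left.

The barrier is a random walk with drift $-2\epsilon$ and total jump rate at most $3/4$. By (1.4), its rescaled displacement up to time $t$ exceeds $w$ with probability at most $2e^{-A^2/2}$. A second barrier on the left of $J$ completes the proof. ∎

### 1.5 Scaling limit

In [NRS16], a branch point is irrelevant when its arms merge again, because they then carry the same color. Deleting such points leaves a reduced graph that stays finite in the limit. Here no branch point is exactly irrelevant, since the arms collect different deposits before they merge.

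A weighted version of the finiteness survives. A path meets of order $\delta^{-1}$ branch points per unit time. Two arms stay apart for a time $s$ with probability of order $\delta/\sqrt s$, and their heights then differ by about $\sqrt s$. If each branch point is weighted by the square of this difference, the total weight is of order $\int_0 s\cdot s^{-3/2}\,ds$, which converges.

The proof has three ingredients.

- The total weight is a quadratic variation. Its finiteness allows us to replace the branch moves in a bounded window by a change of measure, as Dawson [Daw78] did for interactions in measure-valued processes.
- Branch points with three separated arms are negligible. This is why only the coefficient $a$ appears in the limit.
- Each interval has finitely many ancestors at every earlier time. This bounds the deposits along all paths at once.

The last ingredient is needed to pass to the whole line. A step of height $K$ travels at a speed of order $K$, so we must exclude that large steps arrive from far away.

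### 1.6 Perspectives

We do not prove that $\beta$-BD or the tilted castle converges to the KPZ fixed point at large scales. Theorem 1.2 suggests that these are different questions. A finite growth speed for $H^g$ would correspond to an excess lattice speed of order $\sqrt\beta$, whereas the true excess is at least $1/9$. It would be interesting to know whether $H^g$ grows linearly, and whether $4/9$ is the limit of the lattice speed as $\beta\downarrow0$.

### 1.7 Outline of the rest of the paper

Section 2 recalls the Brownian castle and proves the estimates on the neutral graph. In Section 3 we construct the tilted castle and prove Theorem 1.1(1)–(3), assuming two propositions. These are proved in Section 4, together with Theorem 1.1(4). Section 5 proves Theorem 1.2 and can be read independently.

## 2 The Brownian castle and the neutral graph

### 2.1 The Brownian castle

Given finitely many points $(t_j,x_j)$ with $t_j>0$, run coalescing Brownian motions of variance $2/3$ per unit time backward from them. Give each edge of the resulting forest an independent centered Gaussian variable, with variance one third of its duration. Then $H(t_j,x_j)$ is the value of $f$ at the time-$0$ position of the $j$th path, plus the sum of the variables along that path. Up to normalization, this is the definition of [CH23]. The field $H$ is continuous in $L^2$ on $\{t>0\}$, which gives a meaning to the integrals in (1.3).

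In the neutral model, the backward graph consists of coalescing random walks, and the deposits along them are Poisson with rate $1/3$. By Donsker's theorem and the central limit theorem, the finite-dimensional distributions of $H^\delta$ under $\mathbb P_0$ converge to those of $H$; see [CH23], where more is proved. Moreover, the fourth moments of $H^\delta(t,x)$ are bounded for $t\le T$.

### 2.2 Weighted separation points

Set $\Pi(x)=(1+|d_1(x)|)(1+|d_{-1}(x)|)$.

**Lemma 2.1.** *(a) For every initial condition,*
$$\mathbb E_0\big[(\delta D_u(x)\wedge K)^2\big]\le C\big(K^2(1+u)^{-1/2}+\delta^2(1+u)^{1/2}\big).$$
*(b) For the initial condition of Section 1.3,*
$$\int_0^{T/\delta^2}\sup_x\mathbb E_0D_u(x)^2\,du\le C\delta^{-3},\qquad\int_0^{T/\delta^2}\sup_x\mathbb E_0\Pi_u(x)\,du\le C\delta^{-5/2}.$$

*Proof.* Run backward walks from $x-1,x,x+1$ at time $u$, continuing them past time $0$. Let $\tau_\pm$ be the time it takes for the walk from $x\pm1$ to meet the walk from $x$. Then $\mathbb P_0(\tau_\pm>v)\le C(1+v)^{-1/2}$.

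Condition on the walks. On $\{\tau_\pm\le u\}$, the step $d_{\pm1}$ is the difference of two independent Poisson variables of mean $\tau_\pm/3$, so its second moment is $2\tau_\pm/3$. Since $\mathbb E_0[\tau_\pm;\tau_\pm\le u]\le C(1+u)^{1/2}$, we obtain (a).

In case (b), the conditional second moment on $\{\tau_\pm>u\}$ is at most $C\delta^{-2}$. Thus $\mathbb E_0D_u(x)^2\le C\delta^{-2}(1+u)^{-1/2}$, which gives the first bound.

Let $\tau=\tau_+\wedge\tau_-$. Up to time $\tau$, the product of the two gaps between the walks, plus $2v/3$, is a martingale. Hence $\mathbb E_0\tau\le3/2$. (This argument is classical; see for example [SS15].) Therefore
$$\mathbb E_0[d_1^2\wedge d_{-1}^2]\le1+C\delta^{-2}\mathbb P_0(\tau>u),$$
and the integral of the right side over $[0,T/\delta^2]$ is at most $C\delta^{-2}$. Since $\Pi\le D\,(1+|d_1|\wedge|d_{-1}|)$, the second bound follows from the Cauchy–Schwarz inequality. ∎

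Let $\bar P_{x,i}$ be the compensated counting process of move $i$ at $x$ in the neutral model. For a predictable array $q$ supported on finitely many sites, write
$$I(q)=\sum_{x,i}\int q_i(x)\,d\bar P_{x,i},$$
indexed by rescaled time. If $\psi$ has compact support, then by Girsanov's theorem for counting processes the $(K,\psi)$-model has density $Z=\mathcal E(N)$ with respect to $\mathbb P_0$. Here $N=I(\tilde n)$ and $\mathcal E$ is the stochastic exponential.

**Lemma 2.2.** *There is $c_0>0$ with the following property. Let $K\le\delta^{-2/3}$ and $\delta\le s\le1$, and let $\psi$ vanish outside an interval of length $\ell\ge\delta$. If $K^2\ell\sqrt s\le c_0$, then $\mathbb E_0Z_s^2\le2$ for every initial condition. Consequently, for fixed finite $K,\ell,T$, the moment $\mathbb E_0Z_T^2$ is bounded as $\delta\to0$.*

*Proof.* By (1.2), $|\tilde n_i|\le C_1\delta\,(\delta D\wedge K)$. Lemma 2.1(a) then gives $\mathbb E_0\langle N\rangle_s\le CK^2\ell\sqrt s$ for every initial condition. Choose $c_0$ so that this is at most $1/22$.

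Khas'minskii's lemma [Kha59] states that if a nonnegative additive functional has mean at most $1/2$ from every initial state, then its exponential has mean at most $2$. Thus $\mathbb E_0e^{11\langle N\rangle_s}\le2$.

For $|n|\le1$ we have $(1+n)^4-1-4n\le11n^2$. Hence
$$Z^4e^{-11\langle N\rangle}\le\mathcal E\big(I((1+\tilde n)^4-1)\big),$$
and the right side has mean one. The Cauchy–Schwarz inequality gives $\mathbb E_0Z_s^2\le\sqrt2$. For the last statement, divide $[0,T]$ into short intervals and use the Markov property. ∎

### 2.3 Deposits along the neutral graph

Define the *gain* of a piece of neutral backward path of lattice duration $u$ as $\delta$ times the difference between its number of deposits and $u/3$.

**Lemma 2.3.** *There is $C_2\ge7$ with the following property. Let $\delta\le s\le1$ and $1\le A\le\log(1/\delta)$, and let $J$ have length $\sqrt s$. Outside an event of $\mathbb P_0$-probability $CAe^{-A^2/2}$, every backward path rooted in $J$ up to time $s$ stays in $J^{3A\sqrt s}$ and has total gain at most $C_2A\sqrt s$ in absolute value.*

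*Proof.* Put $J'=J^{3A\sqrt s}$. Confinement to $J'$ follows from Proposition 1.3. Let $s_j=2^{-j}s$ and $u_j=s_j/\delta^2$, and define $j_*$ by $u_{j_*}\in[\delta^{-1/3},2\delta^{-1/3})$.

**Step 1. Long pieces.** For $1\le j\le j_*$ and $1\le k<2^j$, let $\Xi_{j,k}$ be the set of sites in $J'$ occupied at time $ks_j$ by backward paths started at time $(k+1)s_j$. The density of coalescing nearest-neighbor walks equals the probability that two neighboring walks have not met. Hence $\mathbb E_0|\Xi_{j,k}|\le CA2^{j/2}$.

The set $\Xi_{j,k}$ is independent of the moves before time $ks_j$. Follow the backward path from one of its points for a time $2s_j$, or until time $0$. By (1.4), its gain leaves $[-(A+j)\sqrt{s_j},(A+j)\sqrt{s_j}]$ with probability at most $2e^{-(A+j)^2/2}$. Here we used $A+j\le\sqrt{u_j}$. The probability that this happens for some $j$, $k$ and some point of $\Xi_{j,k}$ is at most
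$$CA\sum_j2^{3j/2}e^{-(A+j)^2/2}\le CAe^{-A^2/2}.$$

**Step 2. Short pieces.** Let $n=\lceil\delta^{-1/2}\rceil$. Fix a starting site and a time window of length $2s_{j_*}$. The expected number of time-ordered chains of $n$ moves in this window, each within distance one of the previous move, is at most $(6u_{j_*})^n/n!\le e^{-n}$.

Sum over the sites of $J'$ and the windows $[ks_{j_*},(k+2)s_{j_*}]$. Outside an event of probability $\delta^{-4}e^{-n}\le e^{-A^2/2}$, every piece of path in $J'$ within one window has gain at most $2\sqrt\delta\le2\sqrt s$ in absolute value.

**Step 3. Chaining.** Take a path rooted at time $t\le s$, and put $t_j=(\lfloor t/s_j\rfloor-1)^+s_j$. Then $t_0=0$, $\,0\le t_j-t_{j-1}\le2s_j$ and $t-t_{j_*}\le2s_{j_*}$.

If $t_j>0$, the position of the path at time $t_j$ belongs to $\Xi_{j,t_j/s_j}$. So Step 1 applies to its piece over $[t_{j-1},t_j]$, and Step 2 applies to the piece over $[t_{j_*},t]$. The total gain is at most $2\sqrt s+\sum_j(A+j)\sqrt{s_j}\le C_2A\sqrt s$ in absolute value. ∎

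Applying the lemma with $s=1$ on finitely many unit squares shows that, under $\mathbb P_0$, the supremum of $|H^\delta|$ over any box is tight.

### 2.4 The area martingale

Let $M^\delta(\phi)=I(q)$ with $q_i(x)=\delta^2\phi(\delta x)d_i(x)$.

**Proposition 2.4.** *The process (1.3) has a version that is a continuous martingale in the filtration of $H$. Under $\mathbb P_0$,*
$$\big(M^\delta(\phi),[M^\delta(\phi)]\big)\ \to\ \big(M(\phi),[M(\phi)]\big)\quad\text{in law},$$
*jointly for finitely many $\phi$ and jointly with the finite-dimensional distributions of $H^\delta$. The bracket $[M(\phi_1),M(\phi_2)]$ depends only on the product $\phi_1\phi_2$.*

*Proof.* The neutral drift of $h(x)$ is $(d_1+d_{-1}+1)/3$. After summation by parts, $M^\delta_t(\phi)$ equals the expression (1.3) for $H^\delta$, up to an error that tends to $0$ in $L^2$.

Approximate the integrals in (1.3) by Riemann sums. The second mixed moments of $H^\delta$ converge boundedly to those of $H$. So the mean square error of a fixed Riemann sum converges to its continuum value, which is small for a fine mesh. This proves joint convergence at finitely many times. By Lemma 2.1(b), $\mathbb E_0[M^\delta(\phi)]_T\le C$, so the martingale property passes to the limit.

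For tightness, insert the factor $1_{\{\delta D\le K\}}$ in the integrand. When $K$ is large, this leaves $M^\delta(\phi)$ unchanged on $[0,T]$ with probability close to one. The modified martingale has jumps at most $C\delta K$. By Lemma 2.1(a) and the strong Markov property, its mean square increment over a time $s\le1$ after any stopping time is at most $CK^2\sqrt s$. Aldous's criterion gives tightness, and all limits are continuous.

If martingales converge in law and their largest jumps are bounded in mean, they converge jointly with their quadratic variations [JS03, VI.6.26 and VI.6.30]. This applies because $\mathbb E_0[M^\delta(\phi)]_T\le C$. Since the limiting bracket is a function of $M(\phi)$, the convergence is joint with the other variables. The last assertion is exact on the lattice, and passes to the limit by polarization. ∎

## 3 The tilted castle

### 3.1 Construction

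For smooth compactly supported $\psi:\mathbb R\to[0,1]$, define
$$W_t(\psi)=\exp\big(gM_t(\psi)-\tfrac12g^2[M(\psi)]_t\big).$$
The construction uses the next two results, whose proofs are given in Section 4.

**Proposition 3.1.** *Suppose that $a\beta_\delta/\delta^2\to g$. Then $\mathbb EW_T(\psi)=1$. The finite-dimensional distributions of the $(\infty,\psi)$-model on $(0,T]\times\mathbb R$ converge to those of $H$ under $W_T(\psi)\cdot\mathbb P$.*

**Proposition 3.2.** *There are $R_0,\delta_0$ such that the following holds for $\delta\le\delta_0$ and $R_0\le R\le\delta^{-1}$. On $[0,T]\times[-R/3,R/3]$, the laws of the original model and of the $(\infty,\psi_R)$-model are within total variation distance $1/R$.*

Given $g$, apply these propositions to $\beta$-BD with $\beta=3g\delta^2/2$. Fix a box $\mathcal B$, and let $R'\ge R\ge R_0\vee3\ell$. Total variation distance is lower semicontinuous under weak convergence. Hence $W_T(\psi_R)\cdot\mathbb P$ and $W_T(\psi_{R'})\cdot\mathbb P$ are within distance $2/R$ on cylinder events in $\mathcal B$, and therefore on $\mathcal F_{\mathcal B}$.

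It follows that $\mathbb E[W_T(\psi_R)\mid\mathcal F_{\mathcal B}]$ converges in $L^1$. The limits for different boxes are consistent, because $W(\psi_R)$ is a martingale. Kolmogorov's extension theorem now defines $H^g$, and Theorem 1.1(1) holds by construction. On $\mathcal B$, the law of $H^g$ is within distance $2/R$ of $W_T(\psi_R)\cdot\mathbb P$.

### 3.2 Proof of Theorem 1.1(2)–(3)

Take $R\ge\ell$. By Proposition 2.4, $[M(\phi^2),M(\psi_R)]=[M(\phi)]$. Girsanov's theorem shows that $M(\phi^2)-g[M(\phi)]$ is a continuous local martingale under $W_T(\psi_R)\cdot\mathbb P$. Stopped when its absolute value reaches a given level, it is a bounded martingale adapted to the filtration of the box. This property is preserved under convergence in total variation, which proves (2).

Now let $f=0$. For one and the same lattice process,
$$\rho^{-1}H^\delta(\rho^2t,\rho x)=H^{\delta/\rho}(t,x).$$
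The right side has parameter $\rho^2g$ and cutoff $\psi_{R/\rho}$ if the left side has parameter $g$ and cutoff $\psi_R$. Letting $\delta\to0$ and then $R\to\infty$ gives the scaling relation.

The constant $R_0$ can be chosen uniformly for $|g|\le1$. For fixed $R$, Scheffé's lemma gives $W_T(\psi_R)\to1$ in $L^1$ as $g\to0$. Hence $H^g\to H$ in total variation on boxes.

Suppose finally that $H^g$ and $H^{g'}$ have the same law, with $g\ne g'$. By (2), each $[M(\phi)]$ is a continuous local martingale of finite variation under this law, so it vanishes. By scaling, the same holds for $H^{\rho^2g}$, and letting $\rho\to0$ it holds for $H$. Thus $M(\phi)\equiv0$ for the Brownian castle.

This is impossible for a nonzero $\phi\ge0$. The covariance of $H(t,x)$ and $H(t,y)$ is nonnegative, and is at least $ct$ when $|x-y|\le\sqrt t$. So for small $t$, the first term in (1.3) has $L^2$ norm at least $ct^{3/4}$. The integral term has $L^2$ norm at most $Ct^{3/2}$. ∎

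## 4 Convergence to the continuum model. Proof of Theorem 1.1(4)

Fix finitely many points, and a box containing them. By Proposition 3.2, the law of $H^\delta$ at these points is within $1/R$ of its law in the $(\infty,\psi_R)$-model. By Proposition 3.1, the latter converges to a law within $2/R$ of that of $H^{a\lambda}$. Letting $R\to\infty$ proves Theorem 1.1(4).

It remains to prove the two propositions.

### 4.1 A bound on the heights

**Lemma 4.1.** *There is $c\in(0,1)$ with the following property. Let $K\ge1$ and $1\le A\le\log(1/\delta)$, and suppose that $s:=c/(AK^2)\ge\delta$. Let $J$ have length $\sqrt s$. Consider any $(K,\psi)$-model whose initial heights are real numbers satisfying $|\delta h_0|\le B$ on $J^{6A\sqrt s}$. Outside an event of probability $CAe^{-A^2/4}$,*
$$|H^\delta|\le B+C_2A\sqrt s\quad\text{on }[0,s]\times J.$$

*Proof.* Choose $c$ so that $2C_1\sqrt c\le1$ and $13c\le c_0$. Then $2C_1Ks+A\sqrt s\le2A\sqrt s$. By Proposition 1.3, we may set $\psi$ to zero outside $J^{6A\sqrt s}$, at a cost of $4e^{-A^2/2}$.

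This interval has length at most $13A\sqrt s$, so Lemma 2.2 gives $\mathbb E_0Z_s^2\le2$. By Lemma 2.3, the asserted bound fails with $\mathbb P_0$-probability at most $CAe^{-A^2/2}$. The Cauchy–Schwarz inequality completes the proof. ∎

**Proposition 4.2.** *There are $R_0,\delta_0$ such that the following holds for $\delta\le\delta_0$ and $R_0\le R\le\delta^{-4/3}$. Let $\psi$ vanish outside $[-2R,2R]$, and let $\sqrt R\le K\le\infty$. With probability at least $1-R^{-2}$, the $(K,\psi)$-model satisfies*
$$|H^\delta|\le R^{1/3}\quad\text{on }[0,T]\times[-3R,3R]. \tag{4.1}$$
*In particular, up to time $T$ its law is within total variation distance $R^{-2}$ of that of the $(\infty,\psi)$-model.*

*Proof.* **Step 1. Choice of scales.** Let $A=5\sqrt{\log R}$, $B_0=R^{1/4}$ and $t_0=0$. Define
$$s_n=\frac{c}{A(9B_n)^2},\qquad t_{n+1}=t_n+s_n,\qquad B_{n+1}=B_n+C_2A\sqrt{s_n},$$
and put $L_n=4R-(B_n-B_0)$. Then $B_{n+1}=B_n(1+CA^{3/2}s_n)$. As long as $t_n\le T+1$, and for $R_0$ large,
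$$B_n\le R^{1/4}\exp\big(C(\log R)^{3/4}\big)\le R^{1/3}.$$
For these $n$ we also have $s_n\ge R^{-3/4}\ge\delta$, $\,B_{n+1}\le2B_n$, $\,9B_n\le K$ and $L_n\ge3R$. In particular, $t_n$ exceeds $T$ after at most $R$ steps.

**Step 2. Induction.** Suppose that $|H^\delta|\le B_n$ on $[-L_n,L_n]$ at time $t_n$. This is true for $n=0$. As long as $|H^\delta|\le2B_n$ on $[-3R,3R]$, we have $\delta D\le9B_n$ on the support of $\psi$. Until this bound fails, the process therefore has the same rates as the $(9B_n,\psi)$-model.

Cover $[-L_{n+1},L_{n+1}]$ by at most $R^2$ intervals $J$ of length $\sqrt{s_n}$. Since $C_2\ge7$, each $J^{6A\sqrt{s_n}}$ is contained in $[-L_n,L_n]$. The rates depend only on height differences, so Lemma 4.1 applies from time $t_n$. It gives
$$|H^\delta|\le B_{n+1}\quad\text{on }[t_n,t_{n+1}]\times[-L_{n+1},L_{n+1}],$$
outside an event of conditional probability $CAR^{2-25/4}$.

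Summing over at most $R$ steps proves (4.1). When (4.1) holds, the truncation at level $K$ is never active, which gives the last assertion. ∎

### 4.2 Proof of Proposition 3.2

Let $R_k=2^kR$, and let $k_*$ be the first index with $R_{k_*}\ge\delta^{-5/4}$. All distances below are total variation distances on $[0,T]\times[-R/3,R/3]$.

Fix $k<k_*$ and put $K=\sqrt{R_{k+1}}\le\delta^{-2/3}$. By Proposition 4.2, truncating the $(\infty,\psi_{R_k})$- and $(\infty,\psi_{R_{k+1}})$-models at level $K$ costs at most $R_k^{-2}$ each.

Apply Proposition 1.3 to the two truncated models, with $J=[-R_k/2,R_k/2]$, $t=T$ and $A=2\sqrt{\log R_k}$. For $R_0$ large we have $3w\le R_k/2$, so the two cutoffs agree on $J^{3w}$. The two untruncated models are therefore within distance $6R_k^{-2}$. These errors sum to at most $8R^{-2}$.

It remains to compare the $(\infty,\psi_{R_{k_*}})$-model with the original one. Their rates differ only at lattice distance at least $n=\lfloor\delta^{-9/4}/2\rfloor$ from the box. Drive both by common clocks of bounded rate. A discrepancy crosses $n$ sites by lattice time $T/\delta^2$ with probability at most $2(CT\delta^{-2})^n/n!\le\delta^2\le R^{-2}$.

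The total distance is at most $9R^{-2}\le1/R$. ∎

### 4.3 Proof of Proposition 3.1

We work under $\mathbb P_0$. Let $Z=\mathcal E(N)_T$ be the density of the $(\infty,\psi)$-model.

**Step 1. Uniform integrability.** Fix a large $R$. On the event (4.1), $Z$ coincides with the density of the $(\sqrt R,\psi)$-model. By Proposition 4.2 and Lemma 2.2, every event $\Omega$ satisfies, for small $\delta$,
$$\mathbb E_0[Z;\Omega]\le R^{-2}+C_R\,\mathbb P_0(\Omega)^{1/2}. \tag{4.2}$$

**Step 2. Splitting the perturbation.** Write $n_i=a\beta d_i+m_i$. Then $|m_i|\le C\delta^2D$. By Taylor's formula and the boundedness of $r$,
$$|m_{\pm1}|\le C\delta^2(1+|d_{\mp1}|)+C\delta^4D^2.$$
Since $D\le\Pi$, it follows that for all three moves
$$|m_id_i|\le C\delta^2\Pi+C\delta^4D^3. \tag{4.3}$$
Accordingly, $N=g_\delta M^\delta+N'$, where $g_\delta=a\beta/\delta^2$, $M^\delta=M^\delta(\psi)$ and $N'=I(\psi m)$. By Lemma 2.1(b), the quadratic variations of these three martingales are bounded in mean.

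Fix a large $K$, and let $Y=\mathcal E(N')$. Let $\sigma$ be the first time at which $Y>K$, or $\delta D>K$ at a site in the support of $\psi$, and cap $\sigma$ at $T$. Up to time $\sigma$, the jumps of $N$, $N'$ and $M^\delta$ are at most $C\delta K$. In particular, $0<Y_\sigma\le2K$. By Doob's inequality and the tightness of the heights,
$$\lim_{K\to\infty}\limsup_{\delta\to0}\mathbb P_0(\sigma<T)=0.$$

Let $p(x,u)\ge0$ be deterministic weights with $\sum_xp(x,u)\le C$. By (4.3) and Lemma 2.1(b),
$$\mathbb E_0\int_0^{\sigma/\delta^2}\sum_{x,i}p(x,u)\,\psi(\delta x)\,\delta\,|m_id_i|\,du\le C(\delta^{1/2}+K\delta). \tag{4.4}$$
Taking $p=\delta\psi(\delta x)$ shows that $[M^\delta,N']_\sigma\to0$ in $L^1$.

For $X=N$ or $N'$, we have $\log\mathcal E(X)_\sigma=X_\sigma-\frac12[X]_\sigma+O(\delta K[X]_\sigma)$. Hence, on $\{\sigma=T\}$,
$$Z=Y_\sigma W^\delta e^{o(1)},\qquad W^\delta:=\exp\big(gM^\delta_T-\tfrac12g^2[M^\delta]_T\big), \tag{4.5}$$
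where $o(1)$ tends to $0$ in probability.

**Step 3. The factor $Y_\sigma$ has no effect.** Let $G$ be a bounded Lipschitz function of the values of $H^\delta$ at fixed points $z_1,\dots,z_k$ of $(0,T]\times\mathbb R$. Let $V$ be the martingale of its conditional expectations.

Changing the height at site $x$ at time $u$ affects $H^\delta(z_j)$ only if the backward path from $z_j$ passes through that point. Let $p(x,u)$ be the sum over $j$ of the probabilities of these events, so that $\sum_xp(x,u)\le k$. The paths down to time $u$ are independent of the earlier moves. Hence move $i$ at $(x,u)$ changes $V$ by at most $C\delta|d_i|\,p(x,u)$. By (4.4),
$$\big|\mathbb E_0[Y_\sigma G]-\mathbb E_0G\big|=\big|\mathbb E_0[Y,V]_\sigma\big|\le CK(\delta^{1/2}+K\delta)\to0 .$$

Now let $F$ be a continuous function of finitely many values of the field, with $0\le F\le1$. The variable $\Phi=(W_T(\psi)\wedge K)F(H)$ is a bounded measurable function of $H$. It can therefore be approximated in $L^1$ by functions $G$ as above. By Proposition 2.4,
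$$\mathbb E_0\big|(W^\delta\wedge K)F(H^\delta)-G(H^\delta)\big|\to\mathbb E|\Phi-G(H)|.$$
Since $Y_\sigma\le2K$, we conclude that
$$\mathbb E_0\big[Y_\sigma(W^\delta\wedge K)F(H^\delta)\big]\to\mathbb E\Phi\le\mathbb E[W_T(\psi)F(H)]. \tag{4.6}$$

**Step 4. Conclusion.** Fix $\eta>0$. By (4.5), $Z\le(1+\eta)Y_\sigma(W^\delta\wedge K)$ outside an event whose probability vanishes as $\delta\to0$ and then $K\to\infty$. By (4.2), the contribution of this event to $\mathbb E_0Z$ vanishes as well. So (4.6) gives
$$\limsup_{\delta\to0}\mathbb E_0[ZF(H^\delta)]\le\mathbb E[W_T(\psi)F(H)].$$

The same holds with $1-F$ in place of $F$. Now $\mathbb E_0Z=1$, while $\mathbb EW_T(\psi)\le1$ because $W(\psi)$ is a positive local martingale. The two inequalities therefore force $\mathbb EW_T(\psi)=1$ and $\mathbb E_0[ZF(H^\delta)]\to\mathbb E[W_T(\psi)F(H)]$. ∎

## 5 The growth speed. Proof of Theorem 1.2

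The case $\beta=0$ follows from Section 2.1. We now fix $\beta>0$. All times are lattice times, and constants may depend on $\beta$.

The mechanism is as follows. A high cliff moves sideways at speed one. Its top site almost never copies the low neighbor, so it receives deposits more often than a typical site.

We use three elementary properties of the choice among the candidates.

- **(P1)** A largest candidate is chosen with probability at least $1/3$.
- **(P2)** Conditioned to lie in a given set of candidates, the chosen value stochastically dominates a uniform choice from that set.
- **(P3)** The *loss*, meaning the largest candidate minus the chosen one, is at least $y>0$ with probability at most $2e^{-\beta y}$.

### 5.1 The process seen from a ray

Let $X_0=0$, and let $X$ jump from $x$ to $x+1$ when the clock at $x+1$ rings. We call $S_t=h_t(X_t)$ the *tip*, and we call the site $X_t+k$ *position $k$*. The rings at the different positions form independent rate one Poisson processes. A ring at position $1$ is a *shift*.

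The heights at positions $k\ge1$ form the *ground*. A site that rings at position $1$ leaves the ground at once. Hence the ground is determined by its initial state, the shift times, and the rings and random choices at positions $k\ge2$. At a ring at position $0$ or $1$, the candidates read from the ground are called *ground candidates*.

Let $\Lambda_n$ be the total loss at positions $0$ and $1$ during $(n-1,n]$. By (P3), $\mathbb E\Lambda_n^2\le C$ for every initial condition. At each such ring, one candidate is at least the old tip, and the chosen value becomes the new tip. Therefore
$$S_n\ge S_{n-1}-\Lambda_n\qquad\text{and}\qquad S_n\ge y-\Lambda_n \tag{5.1}$$
for every candidate $y$ at such a ring during $(n-1,n]$.

**Lemma 5.1.** *Let $0<c<c'<4/9$ and $K_0,\eta>0$. There is $p>0$ such that, for every initial condition and every integer $L\ge1$,*
$$\mathbb P\big(S_n\le S_0+K_0+cn\ \text{ for all }n\le L\big)\le\eta+p^{-1}\,\mathbb P\big(S_L\ge S_0+c'L\big).$$

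*Proof.* **Step 1. A slow tip forces a low ground.** Fix $c_1\in(c,c')$ and put $b=h_0(0)\vee h_0(1)$. Let $G$ be the event that, at every shift at a time $t\le L$, both ground candidates are at most $b+K_1+c_1t$. This event depends only on the ground and the shift times.

On $G$, the same bound holds for the ground candidate at a ring at position $0$. Indeed, this candidate is either $h_0(1)$ or a candidate of the previous shift.

By Chebyshev's inequality, for $K'$ large we have $\Lambda_n\le K'+(c_1-c)n$ for all $n$, with probability at least $1-\eta/2$. Take $K_1=K_0+K'+1$. By (5.1), the left side in the lemma is at most $\mathbb P(G)+\eta/2$.

**Step 2. A neutral cliff.** Put $t_0=\min(1,\eta/8)$. Define a process $\hat h$ on the positions $k\le0$, started from $\hat h\equiv0$ at time $t_0$, as follows.

- A ring at $k<0$ makes a move $i$ chosen uniformly in $\{-1,0,1\}$.
- A ring at $0$ makes a move $i$ chosen uniformly in $\{-1,0\}$.
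- At a shift, all positions decrease by one, and the new tip copies the old tip.

Follow the backward path from the tip. Its depth $j=-k$ is a Markov chain. It jumps from $0$ to $1$ at rate $1/2$. From $j\ge1$, it increases at rate $1/3$ and decreases at rate $4/3$. Its stationary law satisfies $\pi_j=\frac38\,4^{1-j}\pi_0$ for $j\ge1$, so $\pi_0=2/3$.

Deposits occur at rate $1/2$ at depth $0$ and at rate $1/3$ elsewhere. Their mean rate is thus
$$\frac23\cdot\frac12+\frac13\cdot\frac13=\frac49 .$$
The duration and the number of deposits of a cycle between returns to depth $0$ have exponential moments. By Cramér's bound, $\mathbb P(\hat h_t(0)\le c't)$ decays exponentially in $t$.

Once $\hat h_t(0)\le c't-K_2$, this inequality persists for one unit of time with probability at least $e^{-1}$. So the probability that it ever holds is at most $e\int_{t_0}^\infty\mathbb P(\hat h_t(0)\le c't-K_2)\,dt$. Choose $K_2>0$ to make this at most $\eta/8$.

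Next consider the positions whose backward paths end in $[-\ell,0]$ at time $t_0$. They form an interval $[-\ell_t,0]$. While $\ell_t\ge1$, it increases at rate $4/3$ and decreases at rate $1/3$. It therefore reaches $0$ with probability $4^{-\ell}$. Choose $\ell$ to make this at most $\eta/8$.

**Step 3. A coupling.** We generate the choices of $\beta$-BD at positions $k\le1$ from independent marks attached to the rings.

Before time $t_0$, use a uniform mark $U$, in such a way that $U\le1/3$ yields a largest candidate. This is possible by (P1).

After time $t_0$, choose a ground candidate exactly when a uniform mark $U'$ is below the total probability of the ground candidates. Otherwise choose among the remaining candidates, in such a way that the result is at least the candidate indexed by the move of $\hat h$. This is possible by (P2).

Choose $K_3>0$ so that, with probability at least $1-\eta/8$, every ring at position $0$ or $1$ at a time $t>t_0$ has
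$$U'>2\exp\big(-\beta(K_3+(c'-c_1)t)\big). \tag{5.2}$$
Let $G'$ be the event that (5.2) always holds, that there is no shift before $t_0$, and that $\hat h_t(0)>c't-K_2$ and $\ell_t\ge1$ for all $t\ge t_0$. Then $\mathbb P(G')\ge1-\eta/2$.

**Step 4. Building the cliff.** Let $K=\lceil K_1+K_2+K_3\rceil$. Let $B$ be the event that, during $[0,t_0]$, the rings at positions $-\ell,\dots,0$ consist of $K+1$ rings at $0$, followed by one ring at each of $-1,\dots,-\ell$ in this order, all with $U\le1/3$. Then $p:=\mathbb P(B)>0$, and $B$ is independent of $G\cap G'$.

We claim that on $B\cap G\cap G'$,
$$h_t(X_t+k)\ge b+K+\hat h_t(k)\qquad\text{for }t_0\le t\le L\text{ and }-\ell_t\le k\le0 .$$
This holds at time $t_0$ by the definition of $B$. Suppose that it holds just before a ring at time $t$. If the ring is at position $0$ or $1$, the tip exceeds each ground candidate by at least $K_3+(c'-c_1)t$. By (5.2), no ground candidate is chosen. At every position, the coupling of Step 3 then preserves the inequality. The claim follows by induction over the finitely many rings involved.

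In particular, $S_L\ge b+K-K_2+c'L\ge S_0+c'L$ on $B\cap G\cap G'$. This event has probability at least $p\,(\mathbb P(G)-\eta/2)$. Together with Step 1, this proves the lemma. ∎

**Lemma 5.2.** *Starting from $h_0\equiv0$, we have $\liminf_{t\to\infty}\mathbb ES_t/t\ge4/9$.*

*Proof.* Losses have bounded mean, so it is enough to consider integer times. Suppose that $\mathbb ES_N/N\to v<\infty$ along a subsequence. We show that $v\ge4/9$.

Let $\xi_n=S_n-S_{n-1}$ for $n\ge1$, and $\xi_n=0$ otherwise. Let $\nu$ be independent and uniform on $\{1,\dots,N\}$. By (5.1), the negative part of $\xi_\nu$ is bounded in $L^2$. Since $\mathbb E\xi_\nu\to v$, the sequences $(\xi_{\nu+n})_{n\in\mathbb Z}$ are tight.

Let $\zeta$ be a limit point. It is stationary and integrable, and $\mathbb E\zeta_0\le v$ by Fatou's lemma. By the ergodic theorem, its forward and backward averages converge almost surely to the same limit $\bar\zeta$.

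Fix $0<c<c'<4/9$, and define
$$E_L=\{\zeta_1+\dots+\zeta_n\le K_0+cn\text{ for all }n\le L\},\qquad E'_L=\{\zeta_1+\dots+\zeta_L\ge c'L\}.$$
Apply Lemma 5.1 at time $\nu$, using the Markov property, and pass to the limit. For every event $Q$ depending on finitely many of the $\zeta_n$ with $n\le0$,
$$\mathbb P(Q\cap E_L)\le\eta+p^{-1}\mathbb P(Q\cap E'_L).$$
By approximation, this holds for every event $Q$ determined by $(\zeta_n)_{n\le0}$.

Take $Q=\{\bar\zeta<c\}$, which is such an event through the backward averages. The forward averages give $\mathbb P(Q\cap E'_L)\to0$ as $L\to\infty$. Since $p$ does not depend on $L$ and $\eta$ is arbitrary, $\mathbb P(Q\cap E_\infty)=0$ for every $K_0$.

Almost surely on $Q$, the event $E_\infty$ holds for some integer $K_0$. Hence $\mathbb P(Q)=0$, and $v\ge\mathbb E\bar\zeta\ge c$. Letting $c\uparrow4/9$ completes the proof. ∎

### 5.2 From the ray to a fixed site

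Let $\mu(t)=\mathbb Eh_t(0)$. The heights are nonnegative, and $h_t(0)\ge n$ requires a chain of $n$ rings ending at $0$, each within distance one of the next. Thus $\mathbb P(h_t(0)\ge n)\le(3t)^n/n!$, and $\mathbb Eh_t(0)^2\le C(1+t)^2$.

By translation invariance, $\mu'(t)-1/3$ is the expected difference between the chosen candidate and the average of the three. By (P2), this is nonnegative, so $\mu$ is increasing. The largest candidate exceeds the average by at least $(|d_1|-1)/3$, and the mean loss is at most $2/\beta$ by (P3). Therefore
$$\mathbb E|h_t(1)-h_t(0)|\le3\mu'(t)+6/\beta .$$

The position $X_t$ is Poisson with mean $t$. By the Cauchy–Schwarz inequality,
$$\mathbb E\big[S_t;\,|X_t-t|>t^{2/3}\big]\le C(1+t)\sum_{|x-t|>t^{2/3}}\mathbb P(X_t=x)^{1/2}\to0 .$$
On the complementary event, compare $S_t$ with $h_t(\lfloor t\rfloor)$ by summing all steps within distance $t^{2/3}$ of $t$. This gives
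$$\mathbb ES_t\le\mu(t)+Ct^{2/3}\big(1+\mu'(t)\big)+o(1).$$

Fix $\eta\in(0,1)$. Since $\mu(t)\le C(1+t)$, for each large $t$ there is $s\in[(1-\eta)t,t]$ with $\mu'(s)\le C/\eta$. By Lemma 5.2,
$$\mu(t)\ge\mu(s)\ge\mathbb ES_s-o(t)\ge\tfrac49(1-\eta)t-o(t).$$
Letting $\eta\to0$ proves Theorem 1.2. ∎
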